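# Beyond Pekar's approximation: asymptotic expansions for polarons in a reduced Hartree–Fock crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewin and Rougerie derived Pekar's $N$-polaron model from a reduced Hartree–Fock crystal whose lattice spacing $m$ tends to zero, with an error $o(1)$. Under the same hypotheses, we determine the ground state energy through order $m^2$ for every $N$, and we derive a corrected Pekar functional that is accurate to $O(m^3)$. For one polaron we prove that the energy has an asymptotic expansion to all orders, and that the energy barrier for moving through the lattice is smaller than every power of $m$. None of these results assumes binding, uniqueness or non-degeneracy.

## 1. Introduction

### 1.1 The model

We use the setting of [LR1]. Let $\mathscr L\subset\mathbb R^3$ be a lattice with dual lattice $\mathscr L^*$, let $\mathbb T=\mathbb R^3/\mathscr L$, and let $\langle\cdot\rangle$ denote the mean over $\mathbb T$. The nuclei are fixed and may be point charges. The self-consistent potential of the unperturbed crystal is $V_{\rm per}\in L^2(\mathbb T)$, normalized by $\langle V_{\rm per}\rangle=0$.

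The crystal is an insulator: $0$ lies in a spectral gap of $h=-\frac12\Delta+V_{\rm per}-\varepsilon_{\rm F}$. Put $P=\mathbf 1(h<0)$ and
$$D(f,g)=\iint\frac{f(x)g(y)}{|x-y|}\,dx\,dy,\qquad \|f\|_{\mathcal C}=D(f,f)^{1/2}.$$
The energy of the crystal in the presence of a charge $\nu$ is
$$F[\nu]=\inf_{-P\le Q\le 1-P}\Big\{\operatorname{Tr}|h|^{1/2}(Q^{++}-Q^{--})|h|^{1/2}+\tfrac12D(\rho_Q,\rho_Q)+D(\nu,\rho_Q)\Big\},$$
where $Q^{--}=PQP$, $Q^{++}=(1-P)Q(1-P)$, and $\rho_Q$ is the density of $Q$.

Let $F_m[\rho]=m^{-1}F[m^3\rho(m\,\cdot)]$ and $I=\sum_{i<j}|x_i-x_j|^{-1}$. Let $\mathcal S_N$ be the set of normalized antisymmetric functions in $H^1(\mathbb R^{3N})$, and write $\rho_\Psi$ for the one-body density. The microscopic and Pekar functionals are
$$\mathcal E_m[\Psi]=\int\big(\tfrac12|\nabla\Psi|^2+I|\Psi|^2\big)+\frac1m\int V_{\rm per}(x/m)\rho_\Psi+F_m[\rho_\Psi],$$
$$\mathcal E^{\rm P}[\Psi]=\int\big(\tfrac12|\nabla\Psi|^2+I|\Psi|^2\big)+F^{\rm P}[\rho_\Psi],\qquad F^{\rm P}[\rho]=\tfrac12\int\rho W_\rho-\tfrac12D(\rho,\rho).$$
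Here $-\operatorname{div}(\varepsilon\nabla W_\rho)=4\pi\rho$, and $\varepsilon=\varepsilon_{\rm M}>1$ is the dielectric matrix of [CL]. The infima over $\mathcal S_N$ are $E_m(N)$ and $E^{\rm P}(N)$.

Let $m^2e(m)$ be the lowest eigenvalue of $-\frac12\Delta+mV_{\rm per}$ on $\mathbb T$, with eigenfunction $u_m>0$, $\langle u_m^2\rangle=1$. Both $e(m)$ and $u_m\in H^2(\mathbb T)$ are analytic near $m=0$. If $\Delta f=2V_{\rm per}$ and $\langle f\rangle=0$, then
$$u_m=1+mf+O(m^2),\qquad e(m)=\langle V_{\rm per}f\rangle+m\langle V_{\rm per}f^2\rangle+O(m^2).$$
We write $U(x)=\prod_ju_m(x_j/m)$.

### 1.2 Previous results

The main theorem of Lewin and Rougerie [LR1] states that
$$E_m(N)=Ne(0)+E^{\rm P}(N)+o(1),\tag{1.1}$$
and that $\Psi_m/U$ is a Pekar minimizing sequence whenever the $\Psi_m$ are approximate minimizers. Suppose that $N=1$, or that
$$E^{\rm P}(N)<E^{\rm P}(k)+E^{\rm P}(N-k)\qquad(0<k<N).\tag{B}$$
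Then Pekar minimizing sequences are precompact in $H^1$ up to translations ([Lew], [LR1, §1.2]).

The proof of (1.1) uses compactness and the weak homogenization theorem of Cancès and Lewin [CL], and it gives no rate. To my knowledge (1.1) is still the best result on this limit; see also the survey [Ro].

Ground states for $E_m(1)$ exist by [LR2]. For scalar $\varepsilon$, the one-body Pekar minimizer is unique (Lieb [Li]) and non-degenerate (Lenzmann [Len]). Ricaud [Ri] extended both facts to $\varepsilon$ close to a scalar. For general $\varepsilon$ they appear to be open.

### 1.3 New results

The first correction to Pekar's functional involves three tensors of the unperturbed crystal:

- an effective mass correction $M=4\sum_{\kappa\in\mathscr L^*\setminus0}|f_\kappa|^2\,\kappa\otimes\kappa/|\kappa|^2$, where $f=\sum f_\kappa e^{i\kappa\cdot y}$;
- a quartic form $\eta_4$ describing spatial dispersion, defined in (3.2);
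- a cubic form $\chi$ describing the second-order susceptibility, defined in (3.3).

With the unitary Fourier transform, set
$$\mathcal G[\Phi]=-\frac12\sum_{j=1}^N\langle\nabla_j\Phi,M\nabla_j\Phi\rangle+\mathcal G_1[\rho_\Phi],$$
$$\mathcal G_1[\rho]=-2\pi\int\frac{\eta_4(k)}{(k\cdot\varepsilon k)^2}|\hat\rho(k)|^2dk+\frac16\int\chi(\nabla W_\rho)\,dx.$$
The functional $\mathcal G$ is bounded and Lipschitz on bounded subsets of $H^1$. Define
$$E_m^{\rm eff}(N)=\inf\big\{\mathcal E^{\rm P}[\Phi]+m^2\mathcal G[\Phi]:\ \Phi\in\mathcal S_N,\ \mathcal E^{\rm P}[\Phi]\le E^{\rm P}(N)+1\big\},$$
$$g_N=\lim_{\delta\downarrow0}\ \inf\big\{\mathcal G[\Phi]:\ \Phi\in\mathcal S_N,\ \mathcal E^{\rm P}[\Phi]\le E^{\rm P}(N)+\delta\big\}.$$

**Theorem 1.** *For every insulating crystal, every $N\ge1$ and small $m$, the following hold.*

*(a) $\ |E_m(N)-Ne(m)-E_m^{\rm eff}(N)|\le Cm^3$.*

*(b) $\ E_m(N)=Ne(m)+E^{\rm P}(N)+g_Nm^2+o(m^2)$.*

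*(c) Let $\Psi\in\mathcal S_N$ satisfy $\mathcal E_m[\Psi]\le E_m(N)+\delta$ with $\delta\le\frac12$. Then there is $\tilde\Phi\in\mathcal S_N$ with*
$$\|\Psi/U-\tilde\Phi\|_{H^1}\le C(m+\sqrt\delta),\qquad \mathcal E^{\rm P}[\tilde\Phi]\le E^{\rm P}(N)+\delta+Cm^2.$$

*(d) If $N=1$ or (B) holds, then $g_N$ is the minimum of $\mathcal G$ over the Pekar minimizers. If in addition $\mathcal E_m[\Psi_m]=E_m(N)+o(m^2)$, then, up to translations and subsequences, $\Psi_m/U$ converges in $H^1$ to a Pekar minimizer attaining this minimum.*

For $N=1$ put $v_0[\rho]=W_\rho-\rho*|x|^{-1}$. A real Pekar minimizer solves $(-\frac12\Delta+v_0[\psi^2]+\lambda)\psi=0$ with $\lambda>0$. It is *non-degenerate* if the kernel of
$$\mathfrak L\xi=(-\tfrac12\Delta+v_0[\psi^2]+\lambda)\xi+2\psi\,v_0[\psi\xi]$$
is spanned by $\partial_1\psi,\partial_2\psi,\partial_3\psi$.

**Theorem 2.** *Let $N=1$, and consider any insulating crystal.*

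*(a) There are rational numbers $2<\gamma_1<\gamma_2<\cdots\to\infty$ and real numbers $c_j$ such that, for every $J$,*
$$E_m(1)=e(m)+E^{\rm P}(1)+g_1m^2+\sum_{j<J}c_jm^{\gamma_j}+O(m^{\gamma_J}).$$

*(b) Let $\psi_m\ge0$ be a ground state, $a\in\mathscr L$ and $K\in\mathbb N$. For small $m$ there is a continuous path in $\mathcal S_1$ from $\psi_m$ to $\psi_m(\cdot-ma)$ on which $\mathcal E_m\le E_m(1)+C_Km^K$.*

*(c) Suppose that the Pekar minimizer $\psi>0$ is non-degenerate and unique up to phase and translations. This holds for isotropic and weakly anisotropic crystals. Then the exponents in (a) can be taken to be integers. Moreover, there are profiles $\phi_j(x,y)$, smooth in $x$ and periodic in $y$, with $\phi_0=\psi$, such that ground states $\psi_m\ge0$ satisfy*
$$\Big\|\frac{\psi_m}{U}-\sum_{j\le K}m^j\phi_j(x-\tau_m,x/m)\Big\|_{H^1}\le C_Km^K$$
*for some $\tau_m\in\mathbb R^3$ and every $K$. The $H^1$ distance from $\psi_m/U$ to the translates of $\psi$ lies between $cm$ and $Cm$, with $c>0$.*

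I do not claim that these series converge, or that an expansion to all orders holds for $N\ge2$.

The main tool is Lemma 3. It expresses every response coefficient of the Fermi sea through differences of the potential, hence through the electric field. Its proof uses Kato's adiabatic commutator [Ka]; related ideas appear in the physics literature on polarization [KV, LM]. Bloch-wave and two-scale methods are classical [BLP] and have been applied to electronic structure in [CL, EL]. The factorization $\Psi=U\Phi$ is taken from [LR1].

Constants may depend on the crystal, on $N$, on the order of expansion and on the bounded sets under consideration. They never depend on $m$, which is always small.

## 2. The nonlinear response of the Fermi sea

We use the following facts from [CDL] and [CL], which are recalled in [LR1, §1.1 and §3.1].

**(F1)** For real $\nu\in L^1\cap L^2$, the infimum $F[\nu]$ is attained at some $Q$. One has $-\frac12D(\nu,\nu)\le F[\nu]\le0$ and $\|\rho_Q\|_{\mathcal C}\le2\|\nu\|_{\mathcal C}$.

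**(F2)** If $\|\nu\|_{\mathcal C}$ is small, then $Q=\mathbf 1(h+V<0)-P$ with $V=(\nu+\rho_Q)*|x|^{-1}$, and $\|\rho_Q\|_2\le C\|\nu\|_{\mathcal C}$.

**(F3)** The operator $L$ that sends a potential to the first-order change of density is symmetric and non-positive [CL, Proposition 2].

Since $F$ is an infimum of affine functions, the minimizer $Q$ for $\nu$ satisfies
$$F[\nu']\le F[\nu]+D(\rho_Q,\nu'-\nu).\tag{2.1}$$
By (F1) and scaling, $F_m$ is therefore Lipschitz for $\|\cdot\|_{\mathcal C}$ on bounded sets, uniformly in $m$.

### 2.1 A gauge-invariant representation

For real $V$ with $\|V\|_\infty$ small, let $P_V=\mathbf 1(h+V<0)$, and let $\varrho(V)$ be the density of $P_V-P$. Write $\delta_sV(x)=V(x+s)-V(x)$, and set
$$\omega_n^V(V_1,\dots,V_n)=\int V_n\,D^{n-1}\varrho(V)[V_1,\dots,V_{n-1}].$$
We omit the superscript when $V=0$.

**Lemma 3.** *The map $\varrho$ is smooth from a ball of $L^\infty$ into $L^\infty$. For $n\ge2$ and bounded $V_j$, with $V_n$ compactly supported,*
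$$\omega_n^V(V_1,\dots,V_n)=\int_{\mathbb R^3}\int_{\mathbb R^{3n}}a_n^V(x,s)\prod_{j=1}^n\delta_{s_j}V_j(x)\,ds\,dx.\tag{2.2}$$
*The kernel $a_n^V$ is real and $|a_n^V(x,s)|\le\bar a_n(s)$, where $\bar a_n$ is independent of $V$ and has finite moments of all orders. The kernel $a_n=a_n^0$ is periodic in $x$.*

*Proof.* Call an operator *localized* if its kernel is bounded by $g(x-y)$, where $g(x)=Ce^{-c|x|}/|x|$ for some $C,c>0$. A product $B_1B_2$ of localized operators is localized. It is also locally trace class, with bounded density $\int B_1(x,y)B_2(y,x)\,dy$.

Fix a contour around the negative spectrum of $h$. For $z$ on it, $R(z)=(z-h-V)^{-1}$ is localized, uniformly in $z$ and in small $V$. Indeed, $V_{\rm per}$ is in the Kato class, so the Gaussian heat kernel bound [Si] shows that $R(z_0)$ is localized for very negative $z_0$. Now write
$$R(z)=R(z_0)+(z_0-z)R(z_0)^2+(z_0-z)^2R(z_0)R(z)R(z_0).$$
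The last kernel is $O(e^{-c|x-y|})$, by Cauchy–Schwarz and the Combes–Thomas bound $\|e^{b\cdot x}R(z)e^{-b\cdot x}\|\le C$ for small $|b|$.

After decreasing $c$, the Neumann series in the potential converges in the norm given by the best constant in the kernel bound. Hence $P_V$ is smooth in this norm, and
$$D^kP_V[V_1,\dots,V_k]=\sum_{\sigma\in S_k}\frac1{2\pi i}\oint RV_{\sigma(1)}R\cdots V_{\sigma(k)}R\,dz.\tag{2.3}$$
Since $P_V=P_V^2$, the map $\varrho$ is smooth too.

Adding a small constant to $V$ does not change $P_V$. So (2.3) vanishes when one of the $V_j$ is constant. In its kernel we may therefore subtract an arbitrary constant from each $V_j$.

Let $P'=DP_V[V_1]$ and $\mathcal K=[P',P_V]$. Differentiating $P_V^2=P_V$ gives $P'=[\mathcal K,P_V]$. Taking densities,
$$\int V_n\,D\varrho(V)[V_1]=\iint\big(V_n(x)-V_n(y)\big)\,\mathcal K(x,y)P_V(y,x)\,dx\,dy.$$
Differentiate this identity in the directions $V_2,\dots,V_{n-1}$ and insert (2.3). Replace each $V_j$, $j<n$, by $V_j-V_j(x)$. Denote the point at which $V_j$ is evaluated by $x+s_j$, and put $y=x+s_n$. This gives (2.2), and we may take the real part of the kernel. Periodicity for $V=0$ is clear from the construction.

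The kernel is dominated by finitely many closed chains of $n+2$ factors $g$. Each chain passes through $x$, the points $x+s_j$, and one further point that is integrated out. This bound is independent of $x$. Every $|s_j|$ is at most the length of the chain, and $e^{c'|\cdot|}g\in L^1\cap L^2$ for small $c'>0$. By Young's inequality the bound has an exponential moment. ∎

Introduce the spaces
$$X=\{V\in L^6:\nabla V\in H^1\}\subset L^\infty,\qquad Y=\{\nu\in L^2:\|\nu\|_{\mathcal C}<\infty\},$$
and the seminorms
$$[V]_p=\sup_s\frac{\|\delta_sV\|_p}{1+|s|}\le\min\big(\|\nabla V\|_p,\,2\|V\|_p\big).$$
By interpolation, $[V]_p\le C\|V\|_X$ for $2\le p\le\infty$. Hölder's inequality in (2.2) gives
$$|\omega_n^V(V_1,\dots,V_n)|\le C\prod_j[V_j]_{p_j}\quad\text{if }\sum_jp_j^{-1}=1.\tag{2.4}$$
Taking the last exponent equal to $2$ and using duality, we obtain
$$\|D^n\varrho(V)[V_1,\dots,V_n]\|_Y\le C\prod_j[V_j]_{p_j}\quad\text{if }\sum_jp_j^{-1}=\tfrac12.\tag{2.5}$$
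Thus $\varrho$ is smooth from a ball of $X$ into $Y$. By density, (2.2) and (2.4) hold for all $V_j\in X$.

### 2.2 The self-consistent problem

We have $L=D\varrho(0)$. Put
$$A=-\frac{\Delta}{4\pi}-L,\qquad\mathcal N(V)=\varrho(V)-LV,\qquad S[\nu]=F[\nu]+\tfrac12D(\nu,\nu).$$
By (F3), (2.4) and the Lax–Milgram theorem, $A:\dot H^1\to\dot H^{-1}$ is an isomorphism. Since $\|LV\|_2\le C\|\nabla V\|_2$, so is $A:X\to Y$. By the inverse function theorem, for small $\nu\in Y$ the equation
$$AV=\nu+\mathcal N(V)\tag{2.6}$$
has a unique small solution $V(\nu)\in X$, and this solution depends smoothly on $\nu$.

**Lemma 4.** *Let $\nu\in L^1\cap L^2$ be small in $Y$, and let $V_{\rm lin}=A^{-1}\nu$. Then $S'[\nu]=V(\nu)$, and*
$$S[\nu]=\frac12\int\nu V_{\rm lin}+\frac16\omega_3(V_{\rm lin},V_{\rm lin},V_{\rm lin})+O\big([V_{\rm lin}]_4^4\big).$$

*Proof.* The potential in (F2) is small in $X$ and solves (2.6), so it equals $V=V(\nu)$. In particular $\rho_Q$ depends continuously on $\nu$. Applying (2.1) in both directions gives $F'[\nu]=\rho_Q*|x|^{-1}$, that is, $S'[\nu]=V$.

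By (2.5) and (2.6), $\|V-V_{\rm lin}\|_X\le C[V]_4^2$. Since $[V]_4$ is small, it follows that $[V]_4\le2[V_{\rm lin}]_4$. Now use the symmetry of $A$, Taylor's formula, and (2.4) with exponents $(4,4,4,4)$ and $(2,4,4)$:
$$\int(V-V_{\rm lin})\nu=\int\mathcal N(V)V_{\rm lin}=\tfrac12\omega_3(V_{\rm lin},V_{\rm lin},V_{\rm lin})+O\big([V_{\rm lin}]_4^4\big).$$
Apply this to $t\nu$ and insert the result in $S[\nu]=\int_0^1\int V(t\nu)\,\nu\,dx\,dt$. ∎

## 3. Macroscopic expansion of the crystal energy

### 3.1 Bloch analysis

Fix $q_0>0$ with $4q_0\le|\kappa|$ for all $\kappa\in\mathscr L^*\setminus0$. If
$$\nu(x)=(2\pi)^{-3/2}\int_{|q|\le q_0}e^{iq\cdot x}\nu_q(x)\,dq,\qquad\nu_q\in L^2(\mathbb T),$$
we call the $\nu_q$ the fibres of $\nu$. With the normalized measure on $\mathbb T$, we have $\|\nu\|_2^2=\int\|\nu_q\|^2dq$.

By (2.3), $L$ has a real, periodic, localized kernel. Hence $A$ acts on fibres as
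$$A_q=\tfrac1{4\pi}(-i\nabla+q)^2-L_q,$$
where $L_q\le0$ is bounded on $L^2(\mathbb T)$ and smooth in $q$. Moreover $A_01=0$, and complex conjugation exchanges $A_q$ and $A_{-q}$. For $\nu\in Y$ as above, $A^{-1}\nu$ has fibres $A_q^{-1}\nu_q$. This is immediate if $\nu_q$ vanishes near $q=0$, and follows in general by continuity.

The compression of $A_q$ to mean-zero functions is uniformly positive for $|q|\le q_0$. Let $T_q:L^2(\mathbb T)\to H^2(\mathbb T)$ be its inverse, extended by zero on the constants. Define
$$b_q=1-T_qA_q1,\qquad\eta(q)=4\pi\langle b_q,A_qb_q\rangle\ge|q|^2.$$
These objects are smooth in $q$. We have $A_qb_q=\eta(q)/4\pi$ and $A_qT_qv=v-\langle b_q,v\rangle$. Therefore
$$A_q^{-1}=T_q+\frac{4\pi}{\eta(q)}|b_q\rangle\langle b_q|\qquad(q\neq0).\tag{3.1}$$
Since $b_0=1$, $b_{-q}=\overline{b_q}$, $\eta(0)=0$ and $\eta$ is even,
$$\eta(q)=q\cdot\varepsilon q+\eta_4(q)+O(|q|^6),\qquad b_q=1+iq\cdot\zeta+O_{H^2(\mathbb T)}(|q|^2).\tag{3.2}$$
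Here $\eta_4$ is a real quartic form and $\zeta\in H^2(\mathbb T;\mathbb R^3)$ has mean zero. For the moment $\varepsilon$ denotes the matrix in (3.2); we identify it with $\varepsilon_{\rm M}$ after Proposition 5. Finally, define
$$\chi(\xi)=\Big\langle\int_{\mathbb R^9}a_3(\cdot,s)\prod_{j=1}^3\xi\cdot(s_j+\delta_{s_j}\zeta)\,ds\Big\rangle,\qquad\xi\in\mathbb R^3.\tag{3.3}$$

### 3.2 The expansion

**Proposition 5.** *Let $w$ be real and periodic, with $\langle w\rangle=1$ and $\|w-1\|_\infty\le Cm$. Uniformly for real $\rho$ in bounded subsets of $W^{2,1}\cap H^2$,*
$$F_m[w(\cdot/m)\rho]=F^{\rm P}[\rho]+m^2\mathcal G_1[\rho]+O(m^3).$$

*Proof.* Apply to $\rho$ a smooth even Fourier cutoff to $|k|\le q_0/m$. The discarded part is $O(m^2)$ in $L^1\cap L^2$. It has frequencies $|k|\ge c/m$, so it is $O(m^3)$ in $\|\cdot\|_{\mathcal C}$. Its product with $w(\cdot/m)-1$ is $O(m^3)$ in $L^{6/5}$, hence in $\|\cdot\|_{\mathcal C}$. Both sides of the claim thus change by $O(m^3)$, and we may assume that $\hat\rho$ is supported in $|k|\le q_0/m$.

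Then $\nu=m^3w\,\rho(m\,\cdot)$ has fibres $\hat\rho(q/m)w$, and $\|\nu\|_Y=O(m^{1/2})$. We evaluate the terms in Lemma 4.

*Quadratic term.* By (3.2),
$$\langle b_q,w\rangle=1-iq\cdot\langle\zeta(w-1)\rangle+O(m|q|^2).$$
The middle term is imaginary, so $|\langle b_q,w\rangle|^2=1+O(m|q|^2)$. Also $T_qw=O(m)$. By (3.1),
$$\langle w,A_q^{-1}w\rangle=\frac{4\pi}{q\cdot\varepsilon q}-\frac{4\pi\eta_4(q)}{(q\cdot\varepsilon q)^2}+O(m+|q|^2).$$
Consequently
$$\begin{aligned}\frac1{2m}\int\nu V_{\rm lin}&=\frac{m^2}2\int|\hat\rho(k)|^2\langle w,A_{mk}^{-1}w\rangle\,dk\\&=\frac12\int\rho W_\rho-2\pi m^2\int\frac{\eta_4(k)|\hat\rho(k)|^2}{(k\cdot\varepsilon k)^2}\,dk+O(m^3).\end{aligned}$$
The same calculation with $L=0$ gives $m^{-1}D(\nu,\nu)=D(\rho,\rho)+O(m^3)$.

*Remainder.* Write $A_q^{-1}w=\frac{4\pi}{q\cdot\varepsilon q}(1+iq\cdot\zeta)+r_q$. By (3.1) and (3.2), $r_q=\alpha_qb_q+O_{H^2(\mathbb T)}(1)$ with a scalar $\alpha_q=O(1+m/|q|)$. Since $(\nabla+iq)b_q=O(|q|)$ in $H^1(\mathbb T)$, the function $(\nabla+iq)r_q$ is bounded in $H^1(\mathbb T)$. With $W=W_\rho$, this gives
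$$V_{\rm lin}(x)=mW(mx)+m^2\zeta(x)\cdot\nabla W(mx)+O_X(m^{3/2}).$$
Here $\nabla W$ is bounded in $H^3$. It follows that $[V_{\rm lin}]_4\le Cm^{5/4}$, so the remainder in Lemma 4 is $O(m^5)$.

*Cubic term.* Taylor's formula gives
$$\delta_sV_{\rm lin}(x)=m^2(s+\delta_s\zeta(x))\cdot\nabla W(mx)+O_{L^2}\big((1+|s|)^2m^{3/2}\big).$$
The left side and the main term are both $O((1+|s|)m^{5/4})$ in $L^4$. Inserting this in (2.2), we find
$$\omega_3(V_{\rm lin},V_{\rm lin},V_{\rm lin})=m^3\int\tilde\chi\big(x/m;\nabla W(x)\big)\,dx+O(m^4).$$
Here $\tilde\chi(y;\cdot)$ is the cubic form inside the mean in (3.3), which has bounded periodic coefficients. By Poincaré's inequality on each cell, replacing it by its mean $\chi$ costs $O(m^4)$. Dividing by $m$ completes the proof. ∎

By [LR1, §1.3], $F_m[\rho]$ converges to the Pekar interaction with matrix $\varepsilon_{\rm M}$ for each fixed $0\le\rho\in C_c^\infty$. Proposition 5 with $w=1$, together with polarization, shows that $\varepsilon=\varepsilon_{\rm M}$.

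**Lemma 6.** *$F_m\to F^{\rm P}$ in $C^2$, uniformly on bounded subsets of $L^1\cap L^2$.*

*Proof.* Both functionals and their first derivatives vanish at $0$, so it suffices to compare second derivatives. The rescaling $\rho\mapsto m^3\rho(m\,\cdot)$ has norm $O(m^{1/2})$ from $L^1\cap L^2$ into $Y$. Also $S''[\nu]=A^{-1}+O(\|\nu\|_Y)$ as an operator from $Y$ to $X$. Up to $O(m^{1/2})$, we therefore only need the rescaled quadratic form of $A^{-1}$.

This form is uniformly bounded for $\|\cdot\|_{\mathcal C}$. The part of a density $\sigma$ with $|k|>q_0/m$ has Coulomb norm at most $Cm\|\sigma\|_2$. On the remaining part, the form is the Fourier multiplier $4\pi m^2/\eta(mk)=4\pi/(k\cdot\varepsilon k)+O(m^2)$. ∎

## 4. Proof of Theorem 1

From now on $w=u_m^2$. Multiplication by $U^{\pm1}$ preserves $H^1$ and $H^2$. Integration by parts and the equation for $u_m$ give, when $\|U\Phi\|_2=1$,
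$$\mathcal E_m[U\Phi]-Ne(m)=\mathcal I_m[\Phi]:=\int U^2\big(\tfrac12|\nabla\Phi|^2+I|\Phi|^2\big)+F_m[\rho_{U\Phi}].\tag{4.1}$$
For such $\Phi$, Sobolev's inequality gives $D(\rho_{U\Phi},\rho_{U\Phi})\le C\|\nabla\Phi\|_2$. So by (F1), the sublevel sets of $\mathcal I_m$ are bounded in $H^1$ uniformly in $m$, and $E_m(N)-Ne(m)=O(1)$. The sublevel sets of $\mathcal E^{\rm P}$ on $\mathcal S_N$ are bounded for the same reason.

### 4.1 Regularizing approximate minimizers

**Lemma 7.** *Let $\Psi\in\mathcal S_N$ satisfy $\mathcal E_m[\Psi]\le E_m(N)+\delta$ with $\delta\le\frac12$. There is $\Psi'\in\mathcal S_N$ such that*
$$\mathcal E_m[\Psi']\le\mathcal E_m[\Psi],\qquad\|\Psi'/U\|_{H^2}\le C,\qquad\|(\Psi-\Psi')/U\|_{H^1}\le C\sqrt\delta.$$
*The same holds for $\mathcal E^{\rm P}$, with $U=1$.*

*Proof.* By (2.1) and (F1), there is $v$ with $\|v\|_6\le C$ such that $F_m[\rho']\le F_m[\rho_\Psi]+\int v(\rho'-\rho_\Psi)$ for all $\rho'$. On antisymmetric functions, consider
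$$H=\sum_j\Big(-\tfrac12\Delta_j+m^{-1}V_{\rm per}(x_j/m)-e(m)+v(x_j)\Big)+I,$$
with domain $H^2$. Every $\Psi'\in\mathcal S_N$ satisfies
$$\mathcal E_m[\Psi']-\mathcal E_m[\Psi]\le\langle\Psi',H\Psi'\rangle-\langle\Psi,H\Psi\rangle.\tag{4.2}$$
Let $\mu=\inf\sigma(H)$. The identity behind (4.1) shows that $\mu=O(1)$, and that the form of $H-\mu+1$ is uniformly equivalent to $\|\cdot/U\|_{H^1}^2$. By (4.2), $\langle\Psi,(H-\mu)\Psi\rangle\le\delta$.

Let $\Psi'$ be the normalization of $\mathbf 1(H\le\mu+1)\Psi$. By the spectral theorem, its expectation of $H$ is at most that of $\Psi$, and the form of $H-\mu+1$ on $\Psi-\Psi'$ is $O(\delta)$. This proves the first and third claims.

We also have $\|H\Psi'\|_2\le C$. The function $\Phi=\Psi'/U$ satisfies
$$U^{-1}H\Psi'=-\tfrac12\Delta\Phi-\sum_j\beta(x_j/m)\cdot\nabla_j\Phi+\Big(I+\sum_jv(x_j)\Big)\Phi,$$
where $\beta=\nabla u_m/(mu_m)$ is bounded in $L^3(\mathbb T)$. Sobolev's inequality on each cell gives
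$$\|\beta(x_j/m)G\|_2\le C(\|G\|_2+m\|\nabla_jG\|_2).$$
Together with the Hardy and Sobolev inequalities, this yields $\|\Delta\Phi\|_2\le C+Cm\|\Phi\|_{H^2}$, which proves the second claim.

The functional $F^{\rm P}$ is concave, so the same proof applies to $\mathcal E^{\rm P}$. ∎

### 4.2 Comparison of the functionals

**Proposition 8.** *There are linear maps $\Theta_m$ on $H^2(\mathbb R^{3N})$, preserving antisymmetry, with $\Theta_m^2=0$ and*
$$\|\Theta_m\Phi\|_{\dot H^s}\le Cm^{2-s}\|\Phi\|_{H^2}\qquad(-1\le s\le2),\tag{4.3}$$
*such that the following holds. For antisymmetric $\Phi$ in a bounded subset of $H^2$, the function $\Phi^\circ=\Phi-\Theta_m\Phi$ satisfies*
$$\mathcal I_m[\Phi]=\mathcal E^{\rm P}[\Phi^\circ]+m^2\mathcal G[\Phi^\circ]+O(m^3),\qquad\|U\Phi\|_2^2=\|\Phi^\circ\|_2^2+O(m^3).$$

*Proof.* **Step 1: kinetic energy.** Write $\Phi=\Phi_l+\Phi_h$, where $\Phi_l$ contains the frequencies $|k|\le q_0/m$ in $\mathbb R^{3N}$. Then $\|\Phi_h\|_2=O(m^2)$ and $\|\nabla\Phi_h\|_2=O(m)$.

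Put $\mathbf f(y)=\sum_jf(y_j)$, so that $U^2=1+2m\mathbf f(\cdot/m)+O_{L^\infty}(m^2)$. The function $U^2-1$ has only frequencies of size at least $4q_0/m$, so it is orthogonal to $|\nabla\Phi_l|^2$. Hence
$$\int U^2|\nabla\Phi|^2=\|\nabla\Phi_l\|^2+\|\nabla\Phi_h\|^2+4m\operatorname{Re}\langle\mathbf f(\cdot/m)\nabla\Phi_l,\nabla\Phi_h\rangle+O(m^3).$$

Define $\Theta=\Theta_m\Phi$ by $\Delta\Theta=-2m\operatorname{div}(\mathbf f(\cdot/m)\nabla\Phi_l)$. Explicitly,
$$\hat\Theta(k+\kappa/m)=-2m^2\mathbf f_\kappa\frac{(\kappa+mk)\cdot k}{|\kappa+mk|^2}\,\hat\Phi_l(k),\qquad|k|\le q_0/m,\quad\kappa\in(\mathscr L^*)^N\setminus0.$$
These frequency balls are disjoint from each other and from the ball $|k|\le q_0/m$. This gives $\Theta_m^2=0$. Since $f\in H^1(\mathbb T)$, it also gives (4.3). Expanding in $mk$, we obtain
$$\|\nabla\Theta\|^2=m^2\sum_j\langle\nabla_j\Phi_l,M\nabla_j\Phi_l\rangle+O(m^3),\qquad\Theta=m^2\theta(\cdot/m)\cdot\nabla\Phi_l+O_{L^2}(m^3),\tag{4.4}$$
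where $\theta=-2\nabla\Delta^{-1}\mathbf f$ is bounded and has mean zero.

The cross term in the kinetic energy equals $-2\operatorname{Re}\langle\nabla\Theta,\nabla\Phi_h\rangle$. Completing the square,
$$\begin{aligned}\int U^2|\nabla\Phi|^2&=\|\nabla\Phi^\circ\|^2-\|\nabla\Theta\|^2+O(m^3)\\&=\|\nabla\Phi^\circ\|^2-m^2\sum_j\langle\nabla_j\Phi^\circ,M\nabla_j\Phi^\circ\rangle+O(m^3).\end{aligned}\tag{4.5}$$

**Step 2: removing the weight from the other terms.** Write $w-1=\Delta d$, with $d$ continuous, periodic and $O(m)$. For $G\in L^1(\mathbb R^3)$ whose Laplacian is a finite measure,
$$\Big|\int(w(x/m)-1)G\Big|\le Cm^3\|\Delta G\|_{\rm TV}.$$
We use this to remove the factors $w(x_j/m)$ one at a time. By density we may take $\Phi\in C_c^\infty$ in doing so.

The total variations of $\Delta_j|\Phi|^2$ and $\Delta_j(I|\Phi|^2)$ are at most $C\|\Phi\|_{H^2}^2$. Indeed, let $r$ denote a distance between two particles. Hardy's inequality bounds the integrals of $|\Phi||\Delta_j\Phi|/r$, $|\nabla\Phi|^2/r$ and $|\Phi||\nabla\Phi|/r^2$. The Dirac mass in $\Delta r^{-1}$ is controlled by the embedding $H^2(\mathbb R^3)\subset L^\infty$ in one variable. Therefore
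$$\|U\Phi\|^2=\|\Phi\|^2+O(m^3),\qquad\int U^2I|\Phi|^2=\int I|\Phi|^2+O(m^3).$$

As functions of $x_1$, the norms $\|\Phi(x_1,\cdot)\|_2$ and $\|\nabla\Phi(x_1,\cdot)\|_2$ are bounded in $L^2\cap L^\infty$ and in $L^2\cap L^4$, respectively. Hence $\int|\nabla^2|\Phi|^2|\,dx_2\cdots dx_N$ is bounded in $L^1\cap L^2$. It follows that $\rho_\Phi$ is bounded in $W^{2,1}\cap H^2$, and that
$$\rho_{U\Phi}=w(\cdot/m)\rho_\Phi+O_{L^1\cap L^2}(m^3).$$
The Lipschitz bound on $F_m$ and Proposition 5 now give
$$F_m[\rho_{U\Phi}]=F^{\rm P}[\rho_\Phi]+m^2\mathcal G_1[\rho_\Phi]+O(m^3).$$

**Step 3: replacing $\Phi$ by $\Phi^\circ$.** The two functions have the same low-frequency part, so their squared $L^2$ norms differ by $O(m^4)$. Since $\|\Theta\|_{H^1}=O(m)$, the term $m^2\mathcal G_1$ changes by $O(m^3)$.

Put $\Xi=\Phi+\Phi^\circ$. It is bounded in $H^2$, and $|\Phi|^2-|\Phi^\circ|^2=\operatorname{Re}(\bar\Xi\Theta)$. For $v\in\dot H^1(\mathbb R^3)$, Sobolev's inequalities in $x_j$ give $\|\nabla(v(x_j)\Xi)\|_2\le C\|\nabla v\|_2$. By (4.3) with $s=-1$ and duality, $\|\rho_\Phi-\rho_{\Phi^\circ}\|_{\mathcal C}=O(m^3)$. Hence $F^{\rm P}$ changes by $O(m^3)$.

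Finally, (4.4) gives
$$\int I\,\bar\Xi\,\Theta=m^2\int\theta(x/m)\cdot I\,\bar\Xi\,\nabla\Phi_l+O(m^3).$$
By Hardy's inequality, $I\bar\Xi\nabla\Phi_l$ is bounded in $W^{1,1}$. Since $\theta$ has mean zero, the last integral is $O(m)$. So the Coulomb repulsion also changes by $O(m^3)$. Combining these estimates with (4.5) proves the proposition. ∎

### 4.3 Conclusion

We omit the argument $N$ in the energies. Testing with Pekar minimizing sequences gives
$$E_m^{\rm eff}\le E^{\rm P}+m^2g_N.\tag{4.6}$$

*Upper bound in (a).* Choose a state within $m^3$ of the infimum $E_m^{\rm eff}$. Since $\mathcal G$ is bounded on the admissible set, this state has Pekar energy at most $E^{\rm P}+Cm^2$. Lemma 7 replaces it by a state $\Phi^\circ$ that is bounded in $H^2$, has no larger Pekar energy, and lies at $H^1$ distance $O(m)$. Thus $\mathcal E^{\rm P}+m^2\mathcal G$ increases by at most $Cm^3$.

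Apply Proposition 8 to $\Phi=(1+\Theta_m)\Phi^\circ$. Normalizing $U\Phi$ costs $O(m^3)$, so
$$E_m-Ne(m)\le E_m^{\rm eff}+Cm^3.$$

*Lower bound in (a), and (c).* Let $\Psi$ be as in (c). Apply Lemma 7, then Proposition 8, and normalize. We obtain $\tilde\Phi\in\mathcal S_N$, bounded in $H^2$, with $\|\Psi/U-\tilde\Phi\|_{H^1}\le C(m+\sqrt\delta)$ and
$$\mathcal E^{\rm P}[\tilde\Phi]+m^2\mathcal G[\tilde\Phi]\le E_m-Ne(m)+\delta+Cm^3\le E^{\rm P}+m^2g_N+\delta+Cm^3.\tag{4.7}$$
This proves (c), and it shows that $\tilde\Phi$ is admissible for $E_m^{\rm eff}$. Taking $\delta=m^3$ in the first inequality completes (a).

*Proof of (b).* Approximate minimizers for $E_m^{\rm eff}$ form a Pekar minimizing sequence as $m\to0$, so $\liminf\mathcal G\ge g_N$ along them. With (4.6) this gives $E_m^{\rm eff}=E^{\rm P}+m^2g_N+o(m^2)$. Now apply (a).

*Proof of (d).* If $\delta=o(m^2)$, then (4.7) shows that the $\tilde\Phi$ form a Pekar minimizing sequence with $\limsup\mathcal G[\tilde\Phi]\le g_N$. By the compactness recalled in §1.2, a translated subsequence converges in $H^1$ to a minimizer with $\mathcal G\le g_N$. Every minimizer has $\mathcal G\ge g_N$, by the definition of $g_N$. ∎

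## 5. Proof of Theorem 2

Replacing a one-body wave function by its modulus does not increase the energy. We therefore work with real functions.

### 5.1 Two-scale expansions

For a profile $a(x,y)$ on $\mathbb R^3\times\mathbb T$ and $\tau\in\mathbb R^3$, write $a^\sharp(x)=a(x-\tau,x/m)$. The mean $\langle a\rangle$ is taken in $y$. We use the spaces
$$\mathcal D=\bigcap_sW^{s,1}(\mathbb R^3;L^2(\mathbb T)),\qquad\mathcal F=\bigcap_sH^s(\mathbb R^3;L^2(\mathbb T)),\qquad\mathcal H=\bigcap_sH^s(\mathbb R^3;H^2(\mathbb T)),$$
and $\mathcal W=\bigcap_s\{W\in L^6(\mathbb R^3):\nabla W\in H^s\}$. A product of two or more elements of $\mathcal H$ lies in $\mathcal D$.

Sobolev's embedding in $x$, applied near each cell of $m\mathscr L$, gives
$$\|a^\sharp\|_p\le C\|a\|_{W^{4,p}(\mathbb R^3;L^2(\mathbb T))}\qquad(p=1,2).$$
Moreover,
$$\int a^\sharp=\int\langle a\rangle+O(m^\infty),\tag{5.1}$$
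uniformly in $\tau$ and on bounded subsets of $\mathcal D$. To see this, write $a-\langle a\rangle=\operatorname{div}_yb$ with $\langle b\rangle=0$, use $\int(\operatorname{div}_yb)^\sharp=-m\int(\operatorname{div}_xb)^\sharp$, and iterate.

Let $t$ range over a compact set $B\subset\mathbb R^d$. We call a family depending on $(m,t,\tau)$ *expandable* if there are coefficients $a_j(t)$, independent of $m$ and $\tau$, with two properties.

1. For each $K$ and all large $J$, the family equals $\sum_{0\le j\le J}m^ja_j(t)^\sharp+O(m^K)$, uniformly in $t$ and $\tau$.
2. Each $a_j$ is real analytic near $B$, with values in each Banach space of the relevant intersection.

We need four types of expandable families:

| Type | Coefficients | Norm of the error |
|---|---|---|
| number | $\mathbb R$ | absolute value |
| function | $\mathcal F$ | $L^2$ |
| density | $\mathcal D$ | $Y$ |
| potential | $a_0\in\mathcal W$, and $a_j\in\mathcal W+\mathcal H$ | $X$ |

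If an expandable family is $o(m^K)$, then its coefficients of order at most $K$ vanish. This follows from (5.1) by testing against $b^\sharp$ with $b\in C_c^\infty(\mathbb R^3\times\mathbb T)$. Hence the coefficients are unique, and a family that can be approximated to every order by expandable families is itself expandable.

Let $v_m[\rho]=F_m'[\rho]$. By Lemma 4,
$$v_m[\rho]=m^{-1}V(\nu)(\cdot/m)-\rho*|x|^{-1},\qquad\nu=m^3\rho(m\,\cdot).$$

**Proposition 9.** *If $\rho\in L^1\cap L^2$ is an expandable density, then $v_m[\rho]$ is an expandable potential and $F_m[\rho]$ is an expandable number.*

*Proof.* We identify microscopic and macroscopic quantities through $\nu=m^3\rho(m\,\cdot)$ and $V=mW(m\,\cdot)$. These rescalings change norms by fixed powers of $m$. Since $A^{-1}$ is bounded and $\mathcal N$ is Lipschitz near $0$, it suffices in Steps 1 and 2 to treat finite sums of profiles. All operations on coefficients below are continuous and multilinear, so they preserve analyticity in $t$.

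**Step 1: $A^{-1}$ maps expandable densities to expandable potentials.** Let $\rho=a^\sharp$ with $a\in\mathcal D$. A smooth Fourier cutoff in $x$ to $|k|\le q_0/m$ changes $a$ by $O(m^\infty)$ in $\mathcal D$. After this cutoff, the macroscopic potential has a profile whose Fourier transform in $x$ is $m^2A_{mk}^{-1}\hat a(k,\cdot)$.

By (3.1) and (3.2), the map $(r,\omega)\mapsto r^2A_{r\omega}^{-1}$ is smooth on $[0,q_0]\times S^2$, with values in the bounded operators from $L^2(\mathbb T)$ to $H^2(\mathbb T)$. Hence
$$m^2A_{mk}^{-1}=\sum_{j<J}m^j|k|^{j-2}B_j(k/|k|)+O(m^J|k|^{J-2}),$$
with bounded $B_j$. The term $j=0$ produces $W_{\langle a\rangle}\in\mathcal W$. The function $\hat a$ is bounded and rapidly decreasing, and $|k|^{-1}\in L^2_{\rm loc}(\mathbb R^3)$. So the other terms lie in $\mathcal H$, and the remainder is $O(m^J)$ in $\mathcal H$. Removing the cutoff from the coefficients costs $O(m^\infty)$.

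Taking $L=0$ gives the same conclusion for $\rho*|x|^{-1}$.

**Step 2: $\mathcal N$ maps expandable potentials to expandable densities.** Let $W=\sum_jm^jW_j$ be a finite sum of profiles with $W_0\in\mathcal W$, and let $V=mW^\sharp(m\,\cdot)$. Then $\|V\|_X=O(m^{1/2})$, so
$$\mathcal N(V)=\sum_{2\le n<J}\frac1{n!}D^n\varrho(0)[V,\dots,V]+O_Y(m^{J/2}).$$
By (2.2),
$$D^n\varrho(0)[V,\dots,V](x)=\int\big(G_s(x-s_{n+1})-G_s(x)\big)\,ds,\qquad G_s(x)=a_{n+1}(x,s)\prod_{j\le n}\delta_{s_j}V(x),$$
where $a_{n+1}(x,s)$ is the kernel of Lemma 3.

In macroscopic variables, $\delta_sV$ has the profile
$$m^2\cdot\frac{W(x+ms,y+s)-W(x,y)}m.$$
Because $W_0$ is independent of $y$, the quotient has a Taylor expansion in non-negative powers of $m$. Its coefficients and remainders lie in $\mathcal H$, with norms growing polynomially in $s$.

A product of $n\ge2$ such quotients, multiplied by $a_{n+1}(y,s)$, therefore has an expansion in $\mathcal D$. So does its translate by $(ms_{n+1},s_{n+1})$. The moment bounds on $\bar a_{n+1}$ allow us to integrate these expansions in $s$. The prefactor in the macroscopic density is $m^{2n-3}$, a positive power of $m$. This proves the claim.

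**Step 3: iteration.** Set $V^{(0)}=0$ and $V^{(l+1)}=A^{-1}(\nu+\mathcal N(V^{(l)}))$. We have $\|\nu\|_Y=O(m^{1/2})$. On a ball of $X$ of radius $O(m^{1/2})$, this iteration is a contraction with constant $O(m^{1/2})$. Thus
$$\|V(\nu)-V^{(l)}\|_X=O(m^{(l+1)/2}).$$
Each iterate is expandable by Steps 1 and 2, so the limit is expandable.

Finally, $F_m[\rho]=\int_0^1\int v_m[\sigma\rho]\,\rho\,dx\,d\sigma$. Treat $\sigma$ as one more parameter and apply (5.1). ∎

### 5.2 A finite-dimensional reduction

Write $w$ for $u_m^2(\cdot/m)$. For $\phi\in H^1\setminus0$ put
$$n=\int w\phi^2,\qquad\rho=\frac{w\phi^2}n,\qquad\mathcal J_m[\phi]=\frac1{2n}\int w|\nabla\phi|^2+F_m[\rho].$$
By (4.1), $\inf\mathcal J_m=E_m(1)-e(m)$. Let $\mathcal J_0[\phi]=\mathcal E^{\rm P}[\phi/\|\phi\|_2]$. Lemma 6 and the uniform convergence $w\to1$ imply that
$$\mathcal J_m\to\mathcal J_0\text{ in }C^2,\text{ uniformly on bounded subsets of }H^1\cap\{\|\phi\|_2\ge\tfrac12\}.\tag{5.2}$$
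The gradient is
$$\mathcal J_m'[\phi]=\frac1n\Big(-\operatorname{div}(w\nabla\phi)+2(v_m[\rho]+\lambda)w\phi\Big),\qquad\lambda=-\frac1{2n}\int w|\nabla\phi|^2-\int v_m[\rho]\rho.\tag{5.3}$$
This formula also holds for $m=0$, with $w=1$.

Fix a real Pekar minimizer $\psi$. The map $\phi\mapsto v_0[\phi^2]\phi$ is a continuous cubic map on $H^s$ for each integer $s\ge1$. Elliptic regularity therefore gives $\psi\in H^\infty$.

The Hessian $\mathcal J_0''[\psi]$ is non-negative. As an operator from $H^1$ to $H^{-1}$, it is a compact perturbation of $-\Delta+2\lambda$, where $\lambda>0$. So its kernel $Z$ is finite-dimensional and contained in $H^\infty$. The Hessian is $H^1$-coercive on $Z^\perp$, the $L^2$-orthogonal complement of $Z$ in $H^1$. By invariance under scalar multiplication and translations, there is an orthogonal decomposition
$$Z=\operatorname{span}\{\psi,\partial_1\psi,\partial_2\psi,\partial_3\psi\}\oplus Z'.$$

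For $t\in Z'$ and $\tau\in\mathbb R^3$ define the convex sets
$$\Sigma_{t,\tau}=\big\{(\psi+t+\xi)(\cdot-\tau):\ \xi\in Z^\perp,\ \|t+\xi\|_{H^1}<r\big\}.$$
By (5.2), we can fix $r>0$ so that $\mathcal J_m$ is uniformly strongly convex on all these sets, for all small $m\ge0$.

The functional $\mathcal J_0$ is real analytic. By the analytic implicit function theorem, there are a closed ball $B\subset Z'$ centred at $0$ and an analytic family $\psi_t\in\psi+t+Z^\perp$, with $\psi_0=\psi$, such that
$$\mathcal J_0'[\psi_t]\in Z,\qquad\|\psi_t-\psi\|_{H^1}<r/2\qquad(t\in B).$$
Applying $(1-\Delta)^{-1}$ repeatedly to this equation shows that $\psi_t$ is analytic with values in every $H^s$.

Now let $p(t)\in H^\infty$ be analytic. By coercivity, there is a unique $\alpha(t)\in Z^\perp$ with
$$\mathcal J_0''[\psi_t]\alpha+p\in Z.\tag{5.4}$$
The same bootstrap shows that $\alpha$ is analytic with values in every $H^s$.

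**Proposition 10.** *For each $K\ge1$ there are functions $\phi^K_{t,\tau}\in\Sigma_{t,\tau}$, depending continuously on $\tau$, and real analytic functions $p_j$ near $B$, such that, uniformly in $t\in B$ and $\tau\in\mathbb R^3$,*
$$\mathcal J_m[\phi^K_{t,\tau}]=\sum_{j<2K}m^jp_j(t)+O(m^{2K}),\tag{5.5}$$
$$\mathcal J_m[\phi]\ge\mathcal J_m[\phi^K_{t,\tau}]+c\|\phi-\phi^K_{t,\tau}\|_{H^1}^2-Cm^{2K}\qquad(\phi\in\Sigma_{t,\tau}).\tag{5.6}$$
*Moreover, $\phi^K_{t,\tau+ma}=\phi^K_{t,\tau}(\cdot-ma)$ for $a\in\mathscr L$.*

*Proof.* Consider finite sums $\phi=\sum_jm^j\phi_j^\sharp$ with analytic coefficients in $\mathcal H$. We require that $\phi_0=\psi_t$, that $\phi_1$ be independent of $y$, and that $\langle\phi_j\rangle\in Z^\perp$ for $j\ge1$.

By Proposition 9, (5.1) and (5.3), $\mathcal J_m[\phi]$ is an expandable number and $\mathcal J_m'[\phi]$ is an expandable function. No negative powers of $m$ occur, because $\phi_0$ and $\phi_1$ are independent of $y$ and $u_m^2-1=O(m)$ in $H^2(\mathbb T)$. Let $r_j\in\mathcal F$ be the coefficients of $\mathcal J_m'[\phi]$. Then
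$$r_0=\mathcal J_0'[\psi_t]+\ell(\psi_t),\qquad\ell(\varphi)=-2\|\varphi\|_2^{-2}\,\nabla f(y)\cdot\nabla\varphi(x).$$
Note that $\ell$ takes values in profiles with mean zero in $y$.

Suppose that $r_j\in Z$ for all $j<k$; for $k=0$ this is vacuous. Add to $\phi$ the term
$$m^k\alpha^\sharp+m^{k+2}\beta^\sharp,\qquad\alpha\in Z^\perp\cap H^\infty,\quad\beta\in\mathcal H,\quad\langle\beta\rangle=0,$$
where $\alpha=0$ if $k=0$. The gradient (5.3) then changes by
$$m^k\Big(\mathcal J_0''[\psi_t]\alpha+D\ell(\psi_t)\alpha-\|\psi_t\|_2^{-2}\Delta_y\beta\Big)^\sharp+o_{L^2}(m^k).\tag{5.7}$$
For the local terms this is the chain rule. For the term $v_m$ we use Lemma 6: a change $\delta\rho$ of the density changes $v_m$ by $v_0[\delta\rho]+o(\|\delta\rho\|_{L^1\cap L^2})$ in $L^2+L^\infty$. Multiplication by $w\phi$ is uniformly bounded from $L^2+L^\infty$ to $L^2$, and this gives (5.7).

By uniqueness of coefficients, the $r_j$ with $j<k$ are unchanged, and $r_k$ changes by the bracket in (5.7). Choose $\alpha$ by (5.4) with $p=\langle r_k\rangle$; for $k=0$ this does give $\alpha=0$. Then choose $\beta$, by inverting $\Delta_y$, so as to cancel the mean-zero part. The new $r_k$ lies in $Z$, and the new coefficients are analytic in $t$.

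Start from $\phi=\psi_t^\sharp$ and perform this step for $k=0,\dots,K-1$. Then $\mathcal J_m'[\phi]$ is $O(m^K)$ on $Z^\perp(\cdot-\tau)$. By (5.1), the projection of $\phi-\psi_t^\sharp$ onto $Z(\cdot-\tau)$ is $O(m^\infty)$. Subtract this projection from $\phi$, and call the result $\phi^K_{t,\tau}$. It equals $\psi_t^\sharp+O_{H^1}(m)$, so it lies in $\Sigma_{t,\tau}$.

Expandability gives (5.5). For any $\phi\in\Sigma_{t,\tau}$, strong convexity gives
$$\mathcal J_m[\phi]\ge\mathcal J_m[\phi^K_{t,\tau}]-Cm^K\|\phi-\phi^K_{t,\tau}\|_{H^1}+2c\|\phi-\phi^K_{t,\tau}\|_{H^1}^2,$$
which implies (5.6). The stated dependence on $\tau$ follows from the construction. ∎

### 5.3 Conclusion

*Covering the approximate minimizers.* Let $\phi$ be sufficiently close to $\psi$ in $H^1$. Choose $\tau$ to maximize $\langle\phi,\psi(\cdot-\tau)\rangle$. Then $\tau$ is small, and $\phi$ is orthogonal to each $\partial_i\psi(\cdot-\tau)$. Dividing $\phi$ by the maximal value gives an element of $\Sigma_{t,\tau}$ for some $t\in B$, and does not change $\mathcal J_m$. The same argument applies near every translate of $\psi$.

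The real Pekar minimizers form a compact set modulo translations. So finitely many such neighbourhoods, with centres $\psi^{(1)},\dots,\psi^{(l)}$, cover this set. By (5.2) and the compactness of minimizing sequences, these neighbourhoods contain $\Psi/U$ for every real $\Psi\in\mathcal S_1$ with $\mathcal E_m[\Psi]\le E_m(1)+m$, once $m$ is small.

*Proof of (a).* By the covering, (5.5) and (5.6),
$$E_m(1)-e(m)=\min_{1\le i\le l}\ \min_{t\in B_i}\ \sum_{j<2K}m^jp^{(i)}_j(t)+O(m^{2K}).\tag{5.8}$$
We use two standard facts of real analytic geometry [BM].

- The minimum over a closed ball of a jointly real analytic function is a continuous subanalytic function of the remaining variable.
- A continuous subanalytic function on $[0,1]$ equals, near $0$, a convergent power series in $m^{1/b}$ for some positive integer $b$ (Puiseux's theorem).

Thus, for every $K$, the left side of (5.8) is a finite linear combination of rational powers of $m$, up to $O(m^{2K})$. Asymptotic expansions are unique, so these combinations are consistent as $K$ varies. Theorem 1(b) identifies the terms of order at most $2$. This proves (a).

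*Proof of (b).* A positive multiple $\phi$ of $\psi_m/U$ lies in some $\Sigma_{t,\tau}$. Consider the following path.

1. Follow the segment from $\phi$ to $\phi^K_{t,\tau}$. By (5.6) and convexity, $\mathcal J_m\le\mathcal J_m[\phi]+Cm^{2K}$ on it.
2. Move $\tau$ continuously to $\tau+ma$. By (5.5), the energy varies by $O(m^{2K})$.
3. Follow the translate by $ma$ of the first segment, in reverse.

Multiplying this path by $U$ and normalizing proves (b).

*Proof of (c).* We first show that $Z'=\{0\}$. On $\psi^\perp$, the Hessian of $\mathcal J_0$ is the form of $2\mathfrak L$. So any $\xi\in Z'$ satisfies $\mathfrak L\xi=c\psi$ for some constant $c$.

The function $\psi$ decays exponentially, since it is an eigenfunction below the essential spectrum. Scaling its equation shows that $\dot\psi=2\psi+x\cdot\nabla\psi$ satisfies $\mathfrak L\dot\psi=-2\lambda\psi$. Also $\langle\psi,\dot\psi\rangle=\frac12$. Hence
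$$\tfrac c2=\langle\mathfrak L\xi,\dot\psi\rangle=-2\lambda\langle\xi,\psi\rangle=0.$$
So $\xi\in\ker\mathfrak L$, and non-degeneracy gives $\xi=0$.

There is therefore no parameter $t$, and for non-negative states the single centre $\psi$ suffices. The main term in (5.8) is then a polynomial in $m$, so the exponents are integers.

A positive multiple of $\psi_m/U$ lies in $\Sigma_{0,\tau_m}$ for some $\tau_m$ independent of $K$. By (5.6) it is within $O(m^K)$ of $\phi^K_{0,\tau_m}$ in $H^1$. Each coefficient in the proof of Proposition 10 is modified at most twice, so the coefficients stabilize as $K$ grows. The normalizing factor $\|U\phi^K_{0,\tau_m}\|_2^{-1}$ is an expandable number, and its coefficients stabilize as well. This gives the stated expansion of $\psi_m/U$. Since $\phi_1$ is independent of $y$, it also gives the upper bound $Cm$ on the distance.

For the lower bound, the step $k=0$ gives $\Delta_y\phi_2=-2\nabla f\cdot\nabla\psi$. This is non-zero, because an insulator has $V_{\rm per}\neq0$. By (5.1), uniformly in $\tau'\in\mathbb R^3$,
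$$\int\nabla\big(\psi_m/U-\psi(\cdot-\tau')\big)\cdot(\nabla_y\phi_2)^\sharp=m\int\langle|\nabla_y\phi_2|^2\rangle+O(m^2).$$
The test function is bounded in $L^2$, so the distance is at least $cm$. ∎
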